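\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\BP}[1]{BP\langle #1 \rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\eo}{\mathit{eo}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}

\title{The Tate construction lowers chromatic defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the proper Tate construction for a finite group $G$ divides the chromatic defect of a spectrum of finite type by at least the order of $G$. For the higher real $K$-theories and elementary abelian $G$, we show that the same bound holds with equality. As an application, we split the $3$-primary Tate spectra of $\tmf$ and prove Hill's non-splitting conjecture.
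\end{abstract}
\maketitle

\section{Introduction}

In this paper we prove that the Tate construction moves a spectrum towards complex orientability, at a rate given by the order of the group. Carrick measures the failure of orientability by the \emph{chromatic defect} $\Phi(E)$, the least $N$ for which $E\wedge X(N)$ is complex orientable \cite{Carrick}. Here $X(N)$ is Ravenel's Thom spectrum over $\Omega SU(N)$. Our main result, Theorem \ref{Main}, is the inequality
\[\Phi(E^{\tau G})\leq\left\lceil\frac{\Phi(E)}{|G|}\right\rceil\]
for every finite group $G$ and every bounded below spectrum $E$ of finite type. The spectrum $E^{\tau G}$ is the proper Tate construction for the trivial action, which for $G=C_p$ is the usual $E^{tC_p}$. No multiplication on $E$ and no evenness is assumed.

It has long been known that the Tate construction lowers chromatic height \cite{GS, HoveySadofsky}. The classical computations show a second simplification, which height does not explain. Davis and Mahowald split $\ko^{tC_2}$ into Eilenberg--Mac Lane spectra \cite{DM}, and Bailey and Ricka split $\tmf^{tC_2}$ into copies of $\ko$ \cite{BR}. The defect drops from $2$ to $1$ in the first case and from $4$ to $2$ in the second. Carrick has suggested that constructions which shift height may also shift defect \cite[\S 1.2]{Carrick}, and our theorem confirms this for the Tate construction. The closest general mechanism we know is the sharp construction of Ando, French and Ganter \cite{AFG, CL}. It orients the Tate spectra of rings which receive a map from $MU\langle 2k\rangle$, and it already shows that $\ko^{tC_2}$ and $\tmf^{tC_3}$ are complex orientable.

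Our starting point was Hill's computation of the $\tmf$ homology of $B\Sigma_3$ \cite{Hill}. Hill conjectures that the $\Sigma_3$ Tate spectrum of $\tmf$ is not a wedge of copies of $\BP{1}$, one in every twelfth degree. We prove this by finding the correct splitting, which has twice as many summands. For the cyclic group it takes the form
\[\tmf^{tC_3}\simeq\prod_{k\in\Z}\Sigma^{6k}\ku^{\wedge}_3.\]
We also prove his conjecture on the image of the transfer in $\eo_{p-1}$, for every spectrum of defect $p$. One of Hill's motivations was the survival of the odd primary $\eta_j$ family. We do not settle that question.

The proof of the main theorem compares a finite $G$-complex with its fixed points. The complex is cut out of a smash power by an idempotent, following Jeff Smith \cite[Appendix C]{Orange}. Carrick uses Smith's construction to produce analogues of Wood's equivalence \cite{Carrick}, and Kuhn and Lloyd apply it to equivariant complexes in chromatic fixed point theory \cite{KL}. The additional observation here is that a Wood equivalence trivializes the group action.

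\subsection{Organization of Paper}
In \S \ref{Steinberg}, we build the finite complexes and show that they give Wood equivalences. In \S \ref{Review}, we revisit $\ko$, where the argument can be seen on a complex with two cells, and in \S \ref{Defect}, we prove the main theorem. In \S \ref{EO}, we compute the defect of the Tate spectra of the higher real $K$-theories. The last two sections treat Hill's conjectures: \S \ref{tmf} concerns $\tmf$, and \S \ref{eo} concerns the larger primes.

\subsection{Conventions and Notation}
We fix a prime $p$, localize all spectra at $p$, and let $q=2p-2$. Homology has $\F_p$ coefficients unless others are shown. A spectrum has \emph{finite type} if it is bounded below and its homotopy groups are all finitely generated over $\Z_{(p)}$ or all finitely generated over $\Z_p$. In the second case we call it \emph{complete}. An \emph{even complex} is a finite spectrum with only even cells.

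Following \cite{Carrick}, a spectrum $Y$ is \emph{orientable} if the unit map $Y\to MU\wedge Y$ has a retraction. For a ring spectrum this is complex orientability in the usual sense. We may replace $MU$ by $BP$, since there are unital maps in both directions. Every $MU$-module is orientable. Orientable spectra are closed under retracts and under smashing with an arbitrary spectrum.

The spectrum $X(N)$ is a homotopy commutative ring with $X(1)=S^0$. It has an orientation class in $X(N)^2(\CP^N)$. If $R$ has a complex orientation $x$, then $R_\ast X(N)=R_\ast[b_1,\dots,b_{N-1}]$, where this class is $\sum_{i<N}b_ix^{i+1}$ and $b_0=1$ \cite[\S 6.5]{Green}. For $M\leq N$, the ring $X(N)$ is a retract of $X(M)\wedge X(N)$. Thus $E\wedge X(N)$ is orientable for all $N\geq\Phi(E)$.

Group actions on spectra are Borel actions. If $\bar\rho$ is the reduced complex regular representation of $G$, then
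\[Y^{\tau G}=\operatorname*{colim}_k\,(S^{k\bar\rho}\wedge Y)^{hG}.\]
This functor is exact and lax symmetric monoidal, and it vanishes on spectra induced from proper subgroups. When no action is named, the action is trivial.

\section{The Steinberg Complexes}\label{Steinberg}

\subsection{A Criterion for Orientability}
Let $I=(p,v_1,v_2,\dots)\subset BP_\ast$, and let
\[P_\ast=BP_\ast BP/I=\F_p[\xi_1,\xi_2,\dots],\qquad |\xi_t|=2p^t-2.\]
If $Y$ is bounded below with only even cells, then $H_\ast Y=BP_\ast Y/I$ is a $P_\ast$-comodule. For $t\geq 1$, there is a quotient Hopf algebra
\[D_t=\F_p[\xi_t]/(\xi_t^{p^t})\]
of $P_\ast$ in which $\xi_t$ is primitive. Its dual is the truncated polynomial algebra of height $p$ on the operations $P^s_t$ with $s<t$.

We use the theorem of Adams--Margolis and Moore--Peterson that a bounded below module over the dual of $P_\ast$ is free if its $P_t^s$-homology vanishes for all $s<t$ \cite{AM, MP, MW}. Dually, a bounded below $P_\ast$-comodule of finite type is injective if it is injective over every $D_t$.

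\begin{prop}\label{Criterion}
Let $E$ be complete of finite type, with $\Phi(E)\leq N$. Let $F$ be an even complex such that $H_\ast F$ is injective over $D_t$ whenever $p^t\leq N$. Then $E\wedge F$ is orientable.
\end{prop}

\begin{proof}
Let $K$ be any finite spectrum, and let $M=BP_\ast(K\wedge E)$. For a $BP_\ast BP$-comodule $L$, write $\gr^kL$ for the $P_\ast$-comodule $I^kL/I^{k+1}L$.

Since $K\wedge E\wedge X(N)$ is orientable, $M\otimes_{BP_\ast} BP_\ast X(N)$ is a retract of an extended comodule. The ideal $I$ is invariant and $BP_\ast BP$ is flat, so $\gr^k$ takes extended comodules to extended $P_\ast$-comodules. Hence $\gr^kM\otimes H_\ast X(N)$ is injective over $P_\ast$, and therefore over each $D_t$.

If $p^t>N$, then the generators $b_i$ lie below the degree of $\xi_t$, so $D_t$ coacts trivially on $H_\ast X(N)$. In this case $\gr^kM$ is itself injective over $D_t$. If $p^t\leq N$, then $H_\ast F$ is injective over $D_t$ by hypothesis. It follows that
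\[\gr^kBP_\ast(K\wedge E\wedge F)=\gr^kM\otimes H_\ast F\]
is injective over every $D_t$, and so over $P_\ast$.

Filter the cobar complex of $BP_\ast(K\wedge E\wedge F)$ by powers of $I$. In each bidegree it is a finitely generated $\Z_p$-module on which the filtration gives the $p$-adic topology, so the filtration is complete. The associated graded complex has no cohomology in positive degrees. Thus
\[\Ext^{s}_{BP_\ast BP}\big(BP_\ast,BP_\ast(K\wedge E\wedge F)\big)=0\qquad\text{for } s>0.\]
The Adams--Novikov spectral sequence of a bounded below spectrum converges, so $\pi_\ast(K\wedge E\wedge F)$ injects into $BP_\ast(K\wedge E\wedge F)$.

Let $Y=E\wedge F$. Since $K$ was arbitrary, the map to $Y$ from the fiber of $Y\to BP\wedge Y$ is phantom. However, $Y$ is the limit of the spectra $Y/p^k$, which have finite homotopy groups. It is therefore the Brown--Comenetz dual of the colimit of their duals. A map into a Brown--Comenetz dual is determined by its effect on a homology theory, so $Y$ receives no non-zero phantom map. The unit map of $Y$ thus has a retraction.
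\end{proof}

\subsection{Construction of the Complexes}
Fix $N\geq 2$ and $r\geq 1$, and let $V=\F_p^N$. The Steinberg module $\St_r$ is the simple module for the algebraic group $GL_N$ with highest weight
\[\lambda=(p^r-1)(N-1,\dots,1,0).\]
Let $d=(p^r-1)\binom N2$ be the size of $\lambda$. We need the following standard facts.
\begin{enumerate}
\item The module $\St_r$ is projective over the $r^{\text{th}}$ Frobenius kernel of $GL_N$, and $\St_r\otimes\F_{p^r}$ is projective over $GL_N(\F_{p^r})$. It is the indecomposable tilting module of highest weight $\lambda$, and its character is $\prod_{i<j}(x_i^{p^r}-x_j^{p^r})/(x_i-x_j)$ \cite[II.3, II.10, II.E]{Jantzen}.
\item An indecomposable tilting module whose highest weight is a $p$-regular partition of $d$ is a summand of $V^{\otimes d}$ \cite{BK}.
\item The map $\F_p[\Sigma_d]\to\operatorname{End}_{GL_N}(V^{\otimes d})$ is onto \cite{dCP}.
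\end{enumerate}

The parts of $\lambda$ are distinct, so $\lambda$ is $p$-regular. Idempotents lift along surjections of finite dimensional algebras, so some idempotent $\bar e\in\F_p[\Sigma_d]$ satisfies $\bar eV^{\otimes d}\cong\St_r$. Lift it to an idempotent in $\Z_p[\Sigma_d]$. Since $\mathbb Q[\Sigma_d]$ is a product of matrix algebras over $\mathbb Q$, its idempotents are dense among those of $\mathbb Q_p[\Sigma_d]$. We may therefore take the lift $e$ to lie in $\Z_{(p)}[\Sigma_d]$. The \emph{Steinberg complex} is the summand
\[F(N,r)=e\,\Sigma^\infty(\CP^N)^{\wedge d}.\]
It is a non-zero even complex.

\begin{lemma}\label{Wood}
Let $E$ be complete of finite type, with $\Phi(E)\leq N\leq p^r$. Then $E\wedge F(N,r)$ is orientable.
\end{lemma}

\begin{proof}
Identify $V$ with $\tilde H_\ast\CP^N$, and suppose that $p^t\leq N$. The group scheme $\operatorname{Spec}D_t$ acts on the dual of $V$ by $x\mapsto x\pm\xi_tx^{p^t}$. Up to sign, $\xi_t$ is then a matrix coefficient, so the action embeds $\operatorname{Spec}D_t$ as a closed subgroup of $GL_N$. Since $t\leq r$, this subgroup lies in the $r^{\text{th}}$ Frobenius kernel. Thus $H_\ast F(N,r)=\St_r$ is projective, and hence injective, over $D_t$. Proposition \ref{Criterion} now applies.
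\end{proof}

\section{Review of $\ko^{tC_2}$}\label{Review}

This section is only an illustration. For $p=2$, the first Steinberg complex is $F(2,1)=\CP^2$, and Wood's theorem says that $\ko\wedge\CP^2\simeq\Sigma^2\ku$.

Let $C_2$ act on $\CP^2$ by changing the sign of one coordinate. We can compute $(\ko\wedge\CP^2)^{tC_2}$ in two ways. The Tate construction ignores free cells, so we may replace $\CP^2$ by its fixed set, which is a projective line together with a point. On the other hand, we shall see that the orientability of $\ko\wedge\CP^2$ forces the action on it to be trivial. Comparing the two answers gives
\[\Sigma^2\ko^{tC_2}\vee\ko^{tC_2}\simeq\Sigma^2\ku^{tC_2}.\]
Thus $\ko^{tC_2}$ is orientable. In general, passing to fixed points breaks a projective space into $|G|$ smaller ones, and this accounts for the factor $|G|$ in the main theorem.

\section{The Chromatic Defect of the Tate Spectrum}\label{Defect}

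\subsection{Comparison with the Fixed Points}
Let $W$ be an $N$-dimensional complex representation of a finite group $G$. Let $Y$ be the projective space of $W\oplus\C$, based at the trivial line $\C$. The actions of $G$ and $\Sigma_d$ on $Y^{\wedge d}$ commute, so we can form
\[F_W=e\,\Sigma^\infty Y^{\wedge d}\qquad\text{and}\qquad F'_W=e\,\Sigma^\infty(Y^G)^{\wedge d}.\]
The first is a spectrum with $G$-action whose underlying spectrum is $F=F(N,r)$. The second is an even complex.

\begin{thm}\label{Smith}
Let $E$ be any spectrum for which $E\wedge F$ is orientable. Then
\[E^{\tau G}\wedge F'_W\simeq E^{\tau G}\wedge F,\]
and this spectrum is orientable.
\end{thm}

\begin{proof}
We first trivialize the action on $E\wedge F_W$. The $MU^\ast$-algebra $MU^\ast(Y^{\times d})$ is generated by Chern classes of equivariant line bundles, so every class in it extends over the Borel construction. Since the base point is fixed, $F_W$ is an equivariant retract of $\Sigma^\infty Y^{\times d}_+$. Hence
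\[MU^\ast\big((F_W)_{hG}\big)\to MU^\ast(F)\]
is onto. The spectrum $MU\wedge F$ is a finite wedge of suspensions of $MU$, so the unit map $F\to MU\wedge F$ extends over $(F_W)_{hG}$. By adjunction, the unit underlies an equivariant map
\[u\colon F_W\to MU\wedge F,\]
where the target has the trivial action.

Smash $u$ with $E$ and follow it by a retraction $E\wedge MU\wedge F\to E\wedge F$. The result is an equivariant map $E\wedge F_W\to E\wedge F$ whose underlying map is the identity. It is therefore an equivalence. Since $F$ is finite, we obtain
\[(E\wedge F_W)^{\tau G}\simeq(E\wedge F)^{\tau G}\simeq E^{\tau G}\wedge F.\]
The middle term is a retract of the $MU$-module $(MU\wedge E\wedge F)^{\tau G}$, so it is orientable.

The space $Y^{\wedge d}$ is built from $(Y^G)^{\wedge d}$ by attaching finitely many cells with proper isotropy. The inclusion thus induces an equivalence
\[E^{\tau G}\wedge(Y^G)^{\wedge d}\to(E\wedge Y^{\wedge d})^{\tau G}\]
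which commutes with $\Sigma_d$. Applying $e$ gives $E^{\tau G}\wedge F'_W\simeq(E\wedge F_W)^{\tau G}$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{Main}
Let $G$ be a finite group, and let $E$ be a spectrum of finite type with $\Phi(E)\leq m|G|$. Then
\[\Phi(E^{\tau G})\leq m.\]
If $G$ is abelian and non-trivial, the same conclusion holds for any spectrum $E$ such that $E\wedge F(m|G|,r)$ is orientable for some $r$.
\end{thm}

\begin{proof}
We begin with the second statement. Let $W$ be the sum of $m$ copies of the regular representation, so that $N=m|G|$. The fixed points of $Y$ are the lines in the eigenspaces of $W\oplus\C$:
\[Y^G=\CP^m\amalg\coprod_{|G|-1}\CP^{m-1}.\]
The reduced homology of this space is even and has dimension $N$. Hence $H_\ast F'_W$ has the same dimension as $\St_r$, and in particular it is non-zero.

Each component of $Y^G$ is a projective space of dimension at most $m$. The orientation class of $X(m)$ therefore shows that every integral cohomology class of $(Y^G)^{\times d}$ lifts to $X(m)$-cohomology. The same is then true for the retract $F'_W$. Let $i\colon S^j\to F'_W$ be a bottom cell, and lift a class dual to it to a map $f\colon F'_W\to\Sigma^jX(m)$. Then $fi$ is the unit of $X(m)$, so the composite
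\[\Sigma^jX(m)\xrightarrow{i\wedge 1}F'_W\wedge X(m)\xrightarrow{f\wedge 1}\Sigma^jX(m)\wedge X(m)\to\Sigma^jX(m)\]
is the identity. Thus $\Sigma^jE^{\tau G}\wedge X(m)$ is a retract of $E^{\tau G}\wedge F'_W\wedge X(m)$, which is orientable by Theorem \ref{Smith}.

For the first statement, we may assume that $G$ is non-trivial. We may also assume that $E$ is complete. Indeed, if it is not, then its completion is its smash product with the Moore spectrum of $\Z_p$, and this does not increase the defect. The cofiber of the completion map is a rational spectrum $Q$. This is a retract of $G_+\wedge Q$, so $Q^{\tau G}=0$.

If $G$ is abelian, then the result now follows from Lemma \ref{Wood} and the second statement. If $G$ is not abelian, let $W$ be a multiple of an irreducible representation of dimension at least $2$, with $N=\dim W\geq\Phi(E)$. Then $Y^G$ is the base point and $F'_W=0$. Lemma \ref{Wood} and Theorem \ref{Smith} give $E^{\tau G}\wedge F(N,r)=0$ for large $r$. Since $F(N,r)$ has non-zero rational homology, the thick subcategory theorem \cite{HopkinsSmith} shows that $E^{\tau G}=0$.
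\end{proof}

\section{The Tate Spectra of the Higher Real $K$-Theories}\label{EO}

Let $\Gamma$ be a formal group of height $n$ over a finite field $k=\F_{p^r}$, and let $E_n$ be its Lubin--Tate spectrum. Let $\Lambda$ be a finite group of automorphisms of $\Gamma$ over $k$ whose order is divisible by $p$, and write $EO=E_n^{h\Lambda}$.

An element $g\in\Lambda$ of order $p$ makes $\Gamma$ a formal module over $\mathcal O=\Z_p[\zeta]$, where $\zeta$ is a primitive $p^{\text{th}}$ root of unity. Let $\pi=\zeta-1$. Since $\pi^{p-1}$ is a unit multiple of $p$, the endomorphism $[\pi]$ has height $h=n/(p-1)$, and
\begin{equation}\label{jet}
g(x)=x+cx^{p^h}+\cdots,\qquad c\neq 0.
\end{equation}
Carrick shows that $\Phi(EO)=p^h$ \cite{Carrick}.

\begin{thm}\label{Sharp}
If $G=(\Z/p)^s$ with $s\geq 1$, then
\[\Phi(EO^{\tau G})=\max(p^{h-s},1).\]
\end{thm}

\begin{proof}
For the upper bound, Theorem \ref{Main} reduces us to showing that $EO\wedge F$ is orientable, where $F=F(N,r)$ and $N\geq p^h$. Let $\mathfrak m$ be the maximal ideal of $\pi_0E_n$. The group $\Lambda$ acts $k$-linearly on $\pi_0(E_n\wedge\CP^N)/\mathfrak m$, which is dual to $(x)/(x^{N+1})$. By \eqref{jet}, the kernel of the resulting map $\Lambda\to GL_N(k)$ has order prime to $p$. Therefore
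\[\pi_0(E_n\wedge F)/\mathfrak m=\St_r\otimes k\]
is a projective $k[\Lambda]$-module.

By Higman's criterion, this module has a $k$-linear endomorphism whose conjugates under $\Lambda$ sum to the identity. Lift it to an endomorphism $\phi$ of the free $E_n$-module $E_n\wedge F$. Using $\phi$ for the first map below, we get an equivariant composite
\[E_n\wedge F\to\operatorname{Map}(\Lambda_+,E_n\wedge F)\simeq\Lambda_+\wedge E_n\wedge F\to E_n\wedge F\]
which induces $\sum_{a\in\Lambda}a\phi a^{-1}$ on homotopy. This is an isomorphism by Nakayama's lemma. Taking homotopy fixed points exhibits $EO\wedge F$ as a retract of $E_n\wedge F$, so it is orientable.

For the lower bound, we may assume that $s<h$. Let $R=E_n^{\tau G}$. Then $R_\ast$ is obtained from $E_n^\ast(BG)$ by inverting the Euler class of $\bar\rho$. Fix $g\in\Lambda$ of order $p$ and a complex orientation $x$ of $E_n$, and write $g(x)=\gamma(x)$ with $\gamma\in\pi_\ast E_n[[x]]$. We construct a field $L$ and a map of ungraded rings $\varphi\colon R_\ast\to L$ such that
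\begin{equation}\label{point}
\varphi g=\varphi\qquad\text{and}\qquad(\varphi\gamma)(x)=x+c'x^{p^{h-s}}+\cdots,\quad c'\neq 0.
\end{equation}

The universal deformation of $\Gamma$ as a formal $\mathcal O$-module has parameters $u_1,\dots,u_{h-1}$, and modulo $(\pi,u_1,\dots,u_{i-1})$ the series $[\pi](x)$ begins with $u_ix^{p^i}$ \cite{GH}. Set $\pi$ and all of the parameters except $u=u_{h-s}$ equal to zero. This gives a deformation over $k[[u]]$ with $[\pi](x)=\psi(x^{p^{h-s}})$, where $\psi$ is an isogeny of degree $p^s$ and $\psi'(0)=u$. Over the valuation ring of a finite extension $L$ of $k((u))$, the kernel of $[\pi]$ thus has exactly $p^s$ points. They form a vector space over $\mathcal O/\pi=\F_p$, which we identify with the character group of $G$.

The ring $E_n^0(BG)$ classifies deformations of $\Gamma$ together with a homomorphism from this character group, so we have defined a map $E_n^0(BG)\to L$. It is fixed by $g$, since $g$ lifts to the automorphism $[\zeta]$ of the deformation and $[\zeta]$ fixes the kernel of $[\pi]$. As $[\zeta]$ has derivative $1$, the map remains fixed when we extend it by sending a unit in $\pi_2E_n$ to $1$. Non-trivial characters correspond to non-zero points, so the Euler class of $\bar\rho$ has non-zero image. This defines $\varphi$. The series $\varphi\gamma$ expresses $[\zeta]^{\pm1}$ in the coordinate $x$, and \eqref{point} follows.

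Now suppose that $EO^{\tau G}\wedge X(M)$ is orientable for some $M<p^{h-s}$. Then $T=R\wedge X(M)$ has a $g$-invariant complex orientation $f(x)$, so
\[(gf)\big(\gamma(x)\big)=f(x)\quad\text{in } T_\ast[[x]].\]
Extend $\varphi$ to $T_\ast=R_\ast[b_1,\dots,b_{M-1}]$ by sending each $b_i$ to zero. The class $\sum b_ix^{i+1}$ comes from $X(M)$, so
\[\sum g(b_i)\gamma(x)^{i+1}\equiv\sum b_ix^{i+1}\mod x^{M+1}.\]
Since $\varphi\gamma\equiv x$ modulo $x^{M+1}$, we find that $\varphi(gb_i)=0$ for $i>0$. Thus $\varphi g=\varphi$ on all of $T_\ast$. Applying $\varphi$ to the equation for $f$ now gives $(\varphi f)\circ(\varphi\gamma)=\varphi f$. The series $\varphi f$ is invertible under composition, so $\varphi\gamma=x$. This contradicts \eqref{point}.
\end{proof}

\begin{remark}
Defect cannot increase along a map of ring spectra. Theorems \ref{Main} and \ref{Sharp} therefore give the same exact formula for any ring spectrum of finite type and defect $p^h$ which maps to $EO$. This includes $\ko$ at $2$ and $\tmf$ at $2$ and $3$.
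\end{remark}

\section{The Splitting of the $3$-Primary Tate Spectra of $\tmf$}\label{tmf}

\subsection{Spectra of Defect $p$}
Let $C$ be the $(p-1)q$-skeleton of $BP$, so that
\[C=S^0\cup_{\alpha_1}e^q\cup\dots\cup_{\alpha_1}e^{(p-1)q}.\]

\begin{lemma}\label{Cells}
If $Y$ is orientable and $K$ is an even complex, then $Y\wedge K$ is a wedge of copies of $\Sigma^{j}Y$, one for each $j$-cell of $K$.
\end{lemma}

\begin{proof}
For each $j$-cell, choose a map $K\to\Sigma^jMU$ which factors through the quotient by the $(j-1)$-skeleton and is dual to that cell. Smashing with $Y$ and using the retraction gives a map $Y\wedge K\to\Sigma^jY$. The sum of these maps is triangular for the skeletal filtration, with identity maps on the diagonal.
\end{proof}

\begin{prop}\label{Retract}
Let $E$ have finite type, and suppose that $E\wedge C$ is orientable. If $G$ is $C_p$ or $\Sigma_p$, then the ordinary Tate spectrum $E^{tG}$ is orientable, and
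\[(E\wedge C)^{tG}\simeq\bigvee_{i=0}^{p-1}\Sigma^{iq}E^{tG}.\]
\end{prop}

\begin{proof}
The first odd homotopy group of $X(p)$ is in degree $2p^2-3$ \cite{Carrick}, so the unit of $X(p)$ extends over $C$. This makes $X(p)$ a retract of $C\wedge X(p)$, and so $\Phi(E)\leq p$. Theorem \ref{Main} shows that $E^{tC_p}$ is orientable. The transfer makes $E^{t\Sigma_p}$ a retract of it. Finally, $(E\wedge C)^{tG}=E^{tG}\wedge C$, and Lemma \ref{Cells} applies.
\end{proof}

\subsection{Computation of the Summands}
For the rest of this section $p=3$, and $\tmf$, $\ku$ and $\BP{n}$ are completed. Let $\ell=\BP{1}$. We use two known equivalences. The first is due to Hopkins and Mahowald (see \cite[\S 2]{Hill} and \cite{Mathew}):
\begin{equation}\label{HM}
\tmf\wedge C\simeq\BP{2}\vee\Sigma^8\BP{2}.
\end{equation}
The homotopy type of $\BP{2}$ does not depend on the choice of generators \cite{Lee}. The second is due to Davis, Johnson, Klippenstein, Mahowald and Wegmann \cite{DJKMW}:
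\begin{equation}\label{Five}
\BP{2}^{t\Sigma_3}\simeq\prod_{j\in\Z}\Sigma^{4j}\ell.
\end{equation}

\begin{thm}\label{Splitting}
There are equivalences of spectra
\[\tmf^{t\Sigma_3}\simeq\prod_{k\in\Z}\Sigma^{12k}\big(\ell\vee\Sigma^8\ell\big)\qquad\text{and}\qquad\tmf^{tC_3}\simeq\prod_{k\in\Z}\Sigma^{6k}\ku.\]
\end{thm}

\begin{proof}
The spectrum $\BP{2}^{tC_3}$ is $2$-periodic, with homotopy $\BP{2}_\ast((x))/[3](x)$, and its summand $\BP{2}^{t\Sigma_3}$ carries the homotopy in degrees divisible by $4$. Thus \eqref{Five} also gives $\BP{2}^{tC_3}\simeq\prod_j\Sigma^{2j}\ell$.

Let $G$ be either group. By Proposition \ref{Retract} and \eqref{HM}, $\tmf^{tG}$ is a retract of a product $\Pi$ of even suspensions of $\ell$, with at most two factors of each degree. Since $\ell\wedge V(1)=H\F_3$, the factors index a basis of $\pi_\ast(\Pi\wedge V(1))$. Choose a subproduct $\Pi'$ such that the subspace $\pi_\ast(\tmf^{tG}\wedge V(1))$ projects isomorphically onto $\pi_\ast(\Pi'\wedge V(1))$. Then $\tmf^{tG}\to\Pi'$ is a $V(1)$-equivalence. The spectrum $\ell$ is $H\F_3$-local and hence $V(1)$-local, and local spectra are closed under products and retracts. The map is therefore an equivalence.

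It remains to count the factors of $\Pi'$. Let
\[P_G=\sum_{j\in\Z}\dim\pi_{2j}\big(\tmf^{tG}\wedge V(1)\big)z^j.\]
Proposition \ref{Retract} gives
\begin{equation}\label{Count}
(1+z^2+z^4)P_{\Sigma_3}=2\sum_{j}z^{2j},\qquad(1+z^2+z^4)P_{C_3}=2\sum_jz^j.
\end{equation}
In particular, the coefficients of both series have period $6$.

For $C_3$ we get a second relation from Theorem \ref{Smith}, with $W$ the regular representation and $F=F(3,1)$. The Poincar\'e polynomials of $F'_W$ and $F$ are the values of the character of $\St_1$ at $(z,1,1)$ and at $(z,z^2,z^3)$. By Lemma \ref{Cells},
\[3(1+z+z^2)^2P_{C_3}=z^8(1+z+z^2)^2(1+z^2+z^4)P_{C_3}=18\sum_jz^j.\]
The polynomial on the left vanishes only at cube roots of unity, so the other Fourier components of the coefficient sequence are zero. Hence the coefficients of $P_{C_3}$ have period $3$. Together with \eqref{Count}, this shows that the factors of $\tmf^{t\Sigma_3}$ repeat every $12$ degrees and those of $\tmf^{tC_3}$ every $6$ degrees, with exactly two in each period.

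We finish by finding factors in degrees $0$ and $8$. The unit $S^0\to\tmf$ is an isomorphism on homotopy through degree $6$, and $V(1)\wedge(S^0\cup_{\alpha_1}e^4)\to H\F_3$ is an isomorphism on homology in the same range. Therefore
\[\pi_8\big(\tmf\wedge V(1)\wedge C/S^0\big)=\pi_4\big(V(1)\wedge(S^0\cup_{\alpha_1}e^4)\big)=0.\]
Consequently, after smashing \eqref{HM} with $V(1)$, the bottom classes of both summands lift to $\tmf\wedge V(1)$. For $i=0$ and $i=8$ we thus have an essential composite
\[S^i\to\tmf\wedge V(1)\to\Sigma^iH\F_3.\]
The map $H\F_3\to H\F_3^{tG}$ is injective on homotopy, so by naturality these classes are non-zero in $\pi_\ast(\tmf^{tG}\wedge V(1))$. This accounts for both factors in each period. For $C_3$, we use $\ku\simeq\ell\vee\Sigma^2\ell$.
\end{proof}

The spectrum which Hill calls the Tate spectrum is the desuspension of ours. The following is his conjecture \cite[\S 7]{Hill}.

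\begin{cor}
The spectrum $\Sigma^{-1}\tmf^{t\Sigma_3}$ is equivalent to neither the wedge nor the product of the spectra $\Sigma^{12k-1}\BP{1}$, $k\in\Z$.
\end{cor}

\begin{proof}
After smashing with $V(1)$, the first spectrum has non-zero homotopy in degree $7$. The wedge and the product do not.
\end{proof}

\section{The Transfer at Higher Primes}\label{eo}

Hill's proposed spectrum $\eo_{p-1}$ is to have the property that $\eo_{p-1}\wedge C$ is a wedge of suspensions of $\BP{p-1}$ \cite[\S 8]{Hill}. By Proposition \ref{Retract} and its proof, any spectrum of finite type with this property has defect at most $p$, and its $\Sigma_p$ Tate spectrum is orientable. Hill conjectures that the transfer from $B\Sigma_p$ hits every class of positive Adams--Novikov filtration in $\eo_{p-1}$. This also depends only on the defect.

\begin{thm}
Let $E$ be complete of finite type, with $\Phi(E)\leq p$. Then the image of the transfer $\tilde E_\ast(B\Sigma_p)\to\pi_\ast E$ contains every element of positive Adams--Novikov filtration. If $BP_\ast E$ is torsion free, then it contains nothing else.
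\end{thm}

\begin{proof}
Let $R_p$ be the cofiber of the transfer $B\Sigma_p\to S^0$. Its cohomology has a basis consisting of the bottom class $\iota$ and the classes $\mathcal P^i\iota$ and $\beta\mathcal P^i\iota$ for $i>0$, where $\mathcal P^i=Sq^{2i}$ if $p=2$ \cite{KP}. The map $R_p\to H\Z_{(p)}$ is therefore an isomorphism on cohomology below degree $(p+1)q$, and $\pi_iR_p=0$ for $0<i<pq$. It follows that $S^0\to R_p$ extends over $C$.

As a $D_1$-comodule, $H_\ast C$ is $D_1$ itself, so $E\wedge C$ is orientable by Proposition \ref{Criterion}. A class in $\pi_\ast E$ which vanishes in $BP_\ast E$ thus vanishes in $E_\ast C$, and hence in $E_\ast R_p$. By exactness, it is in the image of the transfer.

For the converse, $B\Sigma_p$ is rationally trivial, so the image of the transfer is torsion. It must then vanish in $BP_\ast E$ when that group is torsion free.
\end{proof}

\end{document}
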